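\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{qst}[thm]{Question}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\pp}{\mathbb P}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\pr}{pr}
\renewcommand{\labelenumi}{(\roman{enumi})}
\numberwithin{equation}{section}

\title{The structure of Brill-Noether loci of bounded degree on irregular varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the continuous families of prime divisors of bounded degree that span a large abelian subvariety of $\Pic^0(X)$, for $X$ a smooth projective variety of any dimension. Such a family depends on one parameter. It is pulled back either from a symmetric product of a curve, or from the inverse image of an algebraic series under a covering of a curve of bounded genus. This is an analogue in arbitrary degree of the Castelnuovo--Humbert theorem.

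It follows that, up to a summand lying in an abelian variety of bounded dimension, every component of the Brill-Noether locus of a nef and big line bundle is a sum of curves of these two kinds.

As an application, for surfaces of general type with simple Albanese variety of large dimension $q$ we extend Xiao's inequality from linear to algebraic equivalence: an irreducible curve $C$ with $C^2>0$ and $q<p_a(C)<2q-1$ does not move at all.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

On a smooth curve $C$, the locus $W_d(C)$ of effective line bundles of degree $d$ is the sum of $d$ copies of $C$ in its Jacobian. For a line bundle $L$ on a smooth projective variety $X$ of dimension $n$, Mendes Lopes, Pardini and Pirola \cite{MPP} study the analogous loci
$$W^r(L,X):=\{\eta\in\Pic^0(X)\ |\ h^0(L\otimes\eta)\ge r+1\}.$$
They prove an existence theorem for curves on surfaces, and they propose to regard Brill-Noether theory in higher dimension as the theory of continuous families of divisors. Here we address the basic problem of that theory, namely to say what these families are.

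The structure results known to us concern the lowest degree or the lowest genus. By the theorem of Castelnuovo and Humbert (see \cite[\S 5]{CC}), if a $k$-dimensional algebraic series on a curve has exactly one divisor through $k\ge2$ general points, then it is linear or composed with a map to another curve. Symmetric squares are characterized by families of curves of very small self-intersection in \cite{CCM}, and by the presence of a curve with $C^2>0$ and $p_a(C)=q$ in \cite{symm}. Already in degree $5$ there are sporadic families, such as the incidence curves on the Fano surface of a cubic threefold.

We show that in every degree and dimension the sporadic behaviour is confined to abelian varieties of bounded dimension. Let $L$ be nef and big with $L^n\le d$, and consider a family of prime divisors $D_t$ with $L-D_t$ pseudo-effective. Let $\sigma$ be the dimension of the abelian subvariety of $\Pic^0(X)$ that it spans. Our main result (Theorem \ref{thm:main}) has two parts. If the family depends on two or more parameters, then $\sigma\le 64d^n$. If $\sigma$ exceeds a constant $c(n,d)$, then the family is parametrized by a curve $B$, and it is pulled back from one of the following:
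\begin{itemize}
\item[(a)] a symmetric product $B^{(\mu)}$ with $\mu\le n$;
\item[(b)] the full inverse image in $B^{(\mu)}$ of a subvariety of $B_0^{(\mu)}$, where $B\to B_0$ is a covering of degree $\le d$, the genus of $B_0$ is bounded, and $\mu\le n+\log_2d$.
\end{itemize}
The construction in (b) is that of the special subvarieties of Prym varieties \cite{Be}. No assumption is made on the Albanese map, the fibrations or the Kodaira dimension of $X$.

The description of the components of $W^0(L,X)$ follows (Corollary \ref{cor:BN}). For instance, if $\Alb(X)$ is simple of dimension $>c(n,d)$, then all the loci $W^r(L,X)$ are finite, unless $\Alb(X)$ is isogenous to a Jacobian or to the Prym variety of a covering as in (b).

A second theme is Question 8.6 of \cite{MPP}, on curves with $C^2>0$ and $q<p_a(C)<2q-1$ on surfaces of general type. By Xiao's theorem \cite{Xi} these curves do not move linearly. Examples with $p_a(C)=2q-2$ are given in \cite{AP} and \cite{Sa}. We prove that for large $\sigma$ a family of curves with $C^2>0$ has geometric genus $\ge 2\sigma-1$, the only exception being the coordinate curves of a symmetric square (Theorem \ref{thm:xiao}). This bound is sharp. In particular, if $\Alb(S)$ is simple and $q$ is large, the curves in the above range do not move algebraically (Corollary \ref{cor:rigid}). Our method needs a family to start from. It does not decide which rigid curves exist in that range, and it does not give the existence theorem in higher dimension asked for in \cite{MPP}.

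The heart of the proof is \S\ref{sec:index}, where we bound the number of divisors of the family through a general point. On a surface, intersecting the members of the family gives two correspondences with the same nonzero eigenvalues, one on $B$ and one on a member $C$. The first moves, so these eigenvalues are small. Then the second, with the diagonal removed, is so negative that it must have a component of very high multiplicity, and this makes the monodromy imprimitive. In \S\ref{sec:bounded} we derive (a) and (b) by a ramification argument. The main theorem is proved in \S\ref{sec:BN}, the application to surfaces is in \S\ref{sec:surfaces}, and \S\ref{sec:examples} contains examples and questions.

\medskip
{\bf Notation and conventions.} We work over $\C$, and varieties are irreducible and projective. For a smooth curve $B$ we write $JB$ for the Jacobian and $B^{(\mu)}$ for the symmetric product. The divisors $\xi_t:=t+B^{(\mu-1)}$, $t\in B$, are ample, and $\xi$ is their numerical class. The rank of a homomorphism of abelian varieties is the dimension of its image.

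\section{Preliminaries on algebraic systems}

\subsection{The series attached to a system}
Let $X$ be smooth of dimension $n$. A {\em system} on $X$ is a positive dimensional subvariety $T$ of the scheme of effective divisors of $X$ whose general member is a prime divisor. Its {\em span} is the abelian subvariety of $\Pic^0(X)$ generated by the differences of its members. We denote the dimension of the span by $\sigma=\sigma(T)$.

Assume that $\dim T=1$. Let $B$ be the normalization of $T$, let $D_t$ be the member corresponding to $t\in B$, and let $I\subset X\times B$ be the incidence divisor, which is integral. The {\em index} $\mu$ is the degree of $I\to X$. Sending $x$ to the set of $t$ with $x\in D_t$ gives a rational map
$$\gamma\colon X\dashrightarrow B^{(\mu)}.$$
We denote by $Y$ the closure of its image and we set
$$k:=\dim Y,\qquad \delta:=\xi^k\cdot Y.$$
Passing to strict transforms on a birational model of $X$ does not change $B$, $Y$ or $\sigma$. If $\gamma$ is a morphism, then $I$ is the pull back of the universal divisor. In that case $D_t=\gamma^*\xi_t$, its class $D$ is nef, and each point of $X$ lies on finitely many $D_t$.

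\begin{lem}\label{lem:standard}
Let $T$ be a one-dimensional system. Then:
\begin{enumerate}
\item $\sigma$ is the dimension of the abelian subvariety of $JB$ generated by the differences of points of $Y$;
\item on a resolution of $Y$ the pull backs of the $\xi_t$ form a system, with the same $B$, $Y$ and $\sigma$;
\item if $\tilde Y\subset B^\mu$ is a component of the inverse image of $Y$, then any two distinct coordinates give a dominant map $\tilde Y\to B\times B$. In particular $k\ge2$ if $\mu\ge2$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) The homomorphisms $JB\to\Pic^0(X)$ and $\Alb(X)\to JB$ induced by $I$ are dual to each other.

(ii) The pull back of the universal divisor is finite and flat over the resolution, generically reduced, and dominated by $I$. So it is integral and its general fibre over $B$ is prime. Distinct general fibres are distinct divisors, since this holds on $X$.

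(iii) The coordinates $t_i$ are nonconstant because $I$ is irreducible. Suppose that $t_j$, $j\ne i$, were constant on a component of a general fibre of $t_i$. This component maps onto a divisor $\xi_t\cap Y$, which would therefore lie in $\xi_s$ for a general $s\ne t$. This contradicts (ii).
\end{proof}

We call a system as in (ii) {\em standard}. For a standard system $n=k$, and $D$ is nef and big with $D^n=\delta$.

\begin{lem}\label{lem:degree}
Let $T$ be a one-dimensional system and let $L$ be a nef and big line bundle with $L-D_t$ pseudo-effective. Then $\delta\le L^n$. If $\gamma$ is a morphism and $k\ge2$, then $\delta\le D^2L^{n-2}$.
\end{lem}
\begin{proof}
We may assume that $\gamma$ is a morphism. Since $D$ and $L$ are nef, the numbers $D^iL^{n-i}$ do not increase with $i$. Moreover $D^kL^{n-k}$ is $\delta$ times the $L$-degree of a general fibre of $X\to Y$, and this degree is a positive integer.
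\end{proof}

\begin{lem}\label{lem:pic}
Let $T$ be standard with $n\ge2$ and let $F$ be a resolution of a general $D_t$. Then $\Pic^0(X)\to\Pic^0(F)$ has finite kernel.
\end{lem}
\begin{proof}
If a holomorphic $1$-form $\omega$ pulls back to zero on $F$, then $\int_X i\omega\wedge\bar\omega\wedge D^{n-1}=0$. The class $D$ is represented by a semipositive form which is positive on a dense open set, so $\omega=0$.
\end{proof}

\subsection{Correspondences}
Let $C$ be a smooth curve of genus $g$. For an endomorphism $u$ of $JC$, let $u^\dagger$ be its Rosati adjoint and let $\|u\|^2$ be the trace of $u^\dagger u$ on $H^0(K_C)$. This defines a Euclidean norm with $\|1\|^2=g$. Recall that if a divisor $Z$ on $C\times C$ has degrees $a,a'$ over the two factors and induces $u$, then
\begin{equation}\label{eq:CS}
Z^2=2aa'-2\|u\|^2 .
\end{equation}
The nonzero eigenvalues of $u^\dagger u$ on $H^1(C,\mathbb Z)$ are positive and their product is an integer. Comparing arithmetic and geometric means gives
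\begin{equation}\label{eq:rank}
\rk u\le\|u\|^2 .
\end{equation}

\subsection{Primitive groups}

\begin{lem}\label{lem:primitive}
Let $G$ be a primitive permutation group on $\mu$ points and let $\epsilon>0$. Let $\mathcal J$ be a nonempty $G$-invariant set of proper subsets, each with at least $\max\{2,\epsilon\mu\}$ elements. If every pair of points lies in at most $d$ members of $\mathcal J$, then $\mu\le 2^{2d/\epsilon^2}$.
\end{lem}
\begin{proof}
Counting ordered pairs gives $\frac12\epsilon^2\mu^2|\mathcal J|\le\sum_J|J|(|J|-1)\le d\mu^2$. Call two points equivalent if they belong to the same members of $\mathcal J$. This relation is $G$-invariant and has more than one class, so its classes are single points. Hence $\mu\le2^{|\mathcal J|}$.
\end{proof}

\section{Bounding the index}\label{sec:index}

This section is devoted to the proof of the following result.

\begin{prop}\label{prop:index}
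For all $n,d\ge1$ there is a constant $M(n,d)$ such that every one-dimensional system with $k\le n$, $\delta\le d$ and $\sigma>64d^n$ has index $\mu\le M(n,d)$.
\end{prop}

We say that a standard system is {\em primitive} if the monodromy group of $I\to X$ is primitive.

\subsection{Imprimitive systems}

\begin{lem}\label{lem:imprimitive}
Let $T$ be standard and not primitive. Then there is a one-dimensional system whose invariants satisfy
$$k'\le k,\qquad 1\le\delta'\le\delta/2,\qquad \sigma'\ge\sigma,\qquad \mu'\ge\mu/\delta.$$
\end{lem}
\begin{proof}
There is a factorization $I\dashrightarrow X'\overset{p}{\to}X$ with $X'$ smooth, $e:=\deg p\ge2$ and $\mu':=\mu/e\ge2$. The images $D'_t$ of the general fibres of $I\to B$ are prime divisors that map birationally onto the $D_t$. They form a system of index $\mu'$ on $X'$, so $k'\ge2$. Its span is mapped by $p_*$ onto the span of $T$, so $\sigma'\ge\sigma$.

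We may assume that $\gamma'$ is a morphism. Set $L:=p^*D$. Then $L-D'$ is effective, $L^n=e\delta$ and $D'L^{n-1}=\delta$. Lemma \ref{lem:degree} and the Hodge index theorem give
$$\delta'\cdot e\delta\le (D'^2L^{n-2})(L^n)\le(D'L^{n-1})^2=\delta^2 .$$
So $e\delta'\le\delta$, and the statement follows.
\end{proof}

\subsection{Primitive systems on surfaces}

\begin{lem}\label{lem:surface}
Let $T$ be standard and primitive, with $n=2$, $\delta\le d$ and $\sigma>64d^2$. Then $\mu\le2^{32d^3}$.
\end{lem}
\begin{proof}
We may assume that $\nu:=\mu-1\ge4d$. Let $t\in B$ be general, let $C$ be the normalization of $D_t$ and let $g$ be its genus. The morphism $C\to B^{(\nu)}$, $p\mapsto\gamma(p)-t$, defines a divisor $\Sigma\subset C\times B$. A general point of $C$ is a general point of $X$. Hence $\Sigma$ is reduced, and it is finite over $B$ by Lemma \ref{lem:standard} (iii). It has degree $\nu$ over $C$ and degree $\delta$ over $B$.

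The induced map $\alpha\colon JB\to JC$ is the composition $JB\to\Pic^0(X)\to JC$. By Lemma \ref{lem:pic} it has rank $\sigma$, and in particular $g\ge\sigma$. The self-adjoint endomorphisms $\varphi:=\alpha^\dagger\alpha$ and $\psi:=\alpha\alpha^\dagger$ have the same $\sigma$ nonzero eigenvalues, so $\|\varphi\|=\|\psi\|$. Write the images of the cycles $\Sigma\times_C\Sigma$ and $\Sigma\times_B\Sigma$ as
$$\delta\Delta_B+\Pi_t\ \text{ on } B\times B,\qquad \nu\Delta_C+\Gamma\ \text{ on } C\times C,$$
where $\Pi_t$ and $\Gamma$ are effective and do not contain the diagonal. Both degrees of $\Pi_t$ are $\delta(\nu-1)$, and it induces $\varphi-\delta$. Both degrees of $\Gamma$ are $\nu(\delta-1)$, and it induces $\psi-\nu$.

\smallskip
{\em Step 1: $\Pi_t$ is nef.} The endomorphism $\varphi$ is the composition $JB\to\Pic^0(X)\to\Alb(X)\to JB$, where the middle map is intersection with $D$. So the numerical class of $\Pi_t$ does not depend on the general point $t$.

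Let $(s,r)$ be a general point of a component of $\Pi_t$. Then $D_s$ and $D_r$ are distinct prime divisors, and $(s,r)\in\Pi_{t'}$ only if $D_{t'}$ meets the finite set $D_s\cap D_r$. This happens for finitely many $t'$. Hence a general $\Pi_{t'}$ has no component in common with $\Pi_t$, as required.

By \eqref{eq:CS} we get $\|\varphi-\delta\|\le d\nu$. The triangle inequality, applied to the vector of nonzero eigenvalues of $\varphi$, gives
\begin{equation}\label{eq:psi}
\|\psi\|=\|\varphi\|\le d\nu+d\sqrt g .
\end{equation}

{\em Step 2: $\Gamma$ has a component of multiplicity $>\nu/4d$.} Write $\Gamma=\sum j_i\Gamma_i$ with the $\Gamma_i$ distinct prime divisors. Let $j$ be the largest $j_i$, with $j=0$ if $\Gamma=0$. Let $a_i,a'_i>0$ be the degrees of $\Gamma_i$. By the Hurwitz formula $2p_a(\Gamma_i)-2\ge a_i'(2g-2)$, so adjunction gives $\Gamma_i^2\ge-a_i(2g-2)$. Therefore
$$\Gamma^2\ge\sum j_i^2\Gamma_i^2\ge-2gj\sum j_ia_i\ge-2gj\nu d .$$
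By \eqref{eq:CS}, $\|\psi-\nu\|\le d\nu+\sqrt{gj\nu d}$. Now $\nu\sqrt g\le\|\psi\|+\|\psi-\nu\|$. Using \eqref{eq:psi} and dividing by $\nu\sqrt g$, we find
$$1\le\frac d\nu+\frac{2d}{\sqrt g}+\sqrt{\frac{jd}\nu}<\frac12+\sqrt{\frac{jd}\nu}.$$
So $j>\nu/4d\ge1$.

\smallskip
{\em Step 3: conclusion.} Let $(p,p')$ be a general point of a component of multiplicity $j$. The divisors $\gamma(p)$ and $\gamma(p')$ are distinct, since $C\to Y$ is birational onto its image. They have at least $j+1\ge\mu/4d$ points in common, counting $t$.

For general $y\in Y$, regard $y$ as a set of $\mu$ points. Let $\mathcal J$ be the set of intersections $y\cap y'$, with $y'\in Y$ and $y'\ne y$, that have at least $\max\{2,\mu/4d\}$ elements. It is invariant under monodromy and consists of proper subsets. It is nonempty because $\gamma(p)$ is a general point of $Y$. Two distinct points $s,r\in y$ belong to at most $D_sD_r\le d$ divisors $y'$. So Lemma \ref{lem:primitive} applies with $\epsilon=1/4d$.
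\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Proposition \ref{prop:index}]
We use induction on $n$ and, for fixed $n$, on $d$. If $k=1$ then $\mu=1$ by Lemma \ref{lem:standard} (iii). We may assume that $T$ is standard with $k=n\ge2$. If $T$ is not primitive, then Lemma \ref{lem:imprimitive} gives $d\ge2$ and $\mu\le dM(n,d-1)$. By Lemma \ref{lem:surface}, it remains to treat primitive systems with $n\ge3$.

Let $\tilde I$ be a resolution of $I$, with its maps $p\colon\tilde I\to X$ and $f\colon\tilde I\to B$. Let $F$ be the fibre of $f$ over a general point $t$, and set $L:=p^*D$. The pull back of $I$ to $\tilde I\times B$ is a reduced divisor, finite over $\tilde I$. It is the union of the graph of $f$ and of other components $Z_a$, of degree $\nu_a$ over $\tilde I$. Each $Z_a$ defines a morphism $\tilde I\to B^{(\nu_a)}$, so the class $N_a$ of its fibres over $B$ is nef. We have $L=F+\sum N_a$. Since $p\times\mathrm{id}$ maps $Z_a$ onto $I$ with degree $\nu_a$,
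$$L^n=\mu\delta,\qquad FL^{n-1}=\delta,\qquad N_aL^{n-1}=\nu_a\delta .$$

Let $Z$ range over the irreducible components of the restrictions of the $Z_a$ to $F\times B$. Each $Z$ dominates $F$, and it dominates $B$ by Lemma \ref{lem:standard} (iii). The components of the general fibres of $Z\to B$ belong to a single one-dimensional system $T_Z$ on $F$. They cover $F$, so they have positive $L$-degree. Thus $N_aFL^{n-2}\ge1$ for all $a$. Since $\sum_aN_aFL^{n-2}=\delta$, there are at most $d$ components $Z$.

We claim that every $Z$ has degree $\ge\mu/2d^2$ over $F$. Indeed, the Hodge index theorem for $L$ and $N:=F+N_a/\nu_a$ gives
$$\frac2{\nu_a}\,\mu\delta\le(N^2L^{n-2})(L^n)\le(NL^{n-1})^2=4\delta^2 ,$$
so $\nu_a\ge\mu/2d$. As $Z_a$ is irreducible, the components of its restriction to $F\times B$ are permuted transitively when $t$ varies. Hence they all have the same degree over $F$, and the claim follows.

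The restriction to $F$ of $p^*D_s$, for general $s$, is a sum of members of the systems $T_Z$. So $\sigma\le\sum_Z\sigma(T_Z)$ by Lemma \ref{lem:pic}, and we can choose $Z$ with $\sigma(T_Z)>64d^{n-1}$. Lemma \ref{lem:degree}, applied to $L|_F$, gives $\delta(T_Z)\le d$. By induction the index of $T_Z$ is at most $M':=M(n-1,d)$.

Let $z\in F$ be general. Each point $(z,s)\in Z$ gives a member of $T_Z$ that passes through $z$ and lies in $p^*D_s$. So one member through $z$ lies in $p^*D_s$ for at least $\epsilon\mu$ values $s\ne t$, where $\epsilon:=1/(2d^2M')$. Its image in $X$ has codimension two, lies in $D_t$, and passes through the general point $x:=p(z)$.

For a subvariety $E\ni x$ of codimension two, set $J_E:=\{s\in\gamma(x)\ |\ E\subset D_s\}$. Let $\mathcal J$ consist of the sets $J_E$ with at least $\max\{2,\epsilon\mu\}$ elements. We have just seen that $\mathcal J$ is nonempty, and it is invariant under monodromy. Each $J_E$ is a proper subset of $\gamma(x)$, because $\dim E>0$ and $\gamma$ is injective near $x$. Finally, for distinct $s,r\in\gamma(x)$ the intersection $D_s\cap D_r$ has at most $D^n\le d$ components through $x$, since each of these has positive $D$-degree. Lemma \ref{lem:primitive} now bounds $\mu$ in terms of $n$ and $d$.
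\end{proof}

\section{Systems of bounded index}\label{sec:bounded}

In this section $T$ is a one-dimensional system with $\mu>k$, so that $k\ge2$. We write $b$ for the genus of $B$. Here ``bounded'' means bounded in terms of $\mu$ and $\delta$ only. We fix $\tilde Y\subset B^\mu$ as in Lemma \ref{lem:standard}, with coordinates $t_1,\dots,t_\mu$. Every dominant projection $\tilde Y\to B^k$ has degree at most $a:=\mu!\,\delta$.

\begin{lem}\label{lem:gonality}
The gonality of $B$ is bounded.
\end{lem}
\begin{proof}
Since $\mu>k$, we can choose a minimal algebraically dependent set of coordinates, say $t_1,\dots,t_r$. By Lemma \ref{lem:standard} (iii) we have $r\ge3$. The image $Z$ of $\tilde Y$ in $B^r$ is a hypersurface. Its projections to $B^{r-1}$ are dominant of degree $\le a$, as one sees by completing $r-1$ of these coordinates to $k$ independent ones.

For $2\le j\le r$, give general values to the coordinates other than $t_1$ and $t_j$. This cuts out on $Z$ a divisor of $B\times B$, inducing an endomorphism $u_j$ of $JB$. These divisors have no fixed component, since $Z$ is irreducible and $t_1,t_j$ are independent. By \eqref{eq:CS} and \eqref{eq:rank}, $\rk u_j\le a^2$.

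The fibres of $(t_2,\dots,t_r)\colon Z\to B^{r-1}$ form a nonconstant family of divisors of degree $\le a$ on $B$. Up to translation, the class of such a divisor is $\sum u_j(t_j)$. So these classes lie in a translate of an abelian subvariety of dimension $\le\mu a^2$. The sums of $\mu a^2+1$ such divisors form a family of dimension $>\mu a^2$, and therefore two distinct sums are linearly equivalent. So the gonality is at most $a(\mu a^2+1)$.
\end{proof}

Fix $\pi_0\colon B\to\pp^1$ of bounded degree and set $z_i:=\pi_0(t_i)$. The image $V$ of $\tilde Y$ in $(\pp^1)^\mu$ has bounded degree. Let $V^\circ$ be the set of smooth points of $V$ at which, for all $i\ne j$, we have $z_i\ne z_j$ and the map $(z_i,z_j)$ is a submersion. It is open and dense by Lemma \ref{lem:standard} (iii).

Since $V$ belongs to a bounded family, $V\setminus V^\circ$ has a bounded number of irreducible components. Let $\Xi\subset\pp^1$ be the set of values $z$ such that some $z_i$ is identically equal to $z$ on one of them. Then $|\Xi|$ is bounded, and we have:
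\begin{equation}\label{eq:good}
\text{if $z\notin\Xi$, every component of $V\cap\{z_i=z\}$ meets $V^\circ$.}
\end{equation}
Factor $\pi_0$ as $B\overset{\pi}{\to}B_0\to\pp^1$, where $B_0$ is the largest intermediate covering that is unramified outside $\Xi$. Its genus $b_0$ is bounded by the Hurwitz formula. Let $e:=\deg\pi$, and let $Y_0$ be the image of $Y$ under $\pi^{(\mu)}\colon B^{(\mu)}\to B_0^{(\mu)}$.

\begin{prop}\label{prop:full}
The variety $Y$ is the full inverse image of $Y_0$. Moreover $\delta=e^{\mu-k}\delta_0$, where $\delta_0:=\xi^k\cdot Y_0$.
\end{prop}
\begin{proof}
Inside $K:=\C(\tilde Y)$, let $\C(z_i)\subset F_{0,i}\subset F_i$ be the copies of the function fields of $\pp^1$, $B_0$ and $B$ given by the $i$-th coordinate. Let $K_i$ be the compositum of $F_{0,i}$ and of the $F_j$ with $j\ne i$. Let $\Lambda_i$ be the algebraic closure of $\C(z_i)$ in $K_i$.

We claim that $\Lambda_i/\C(z_i)$ is unramified outside $\Xi$. Let $P$ be a place of $\Lambda_i$ over $z\notin\Xi$. The normalization of $V$ in $K_i$ maps onto the curve with function field $\Lambda_i$, so it contains a prime divisor $G$ lying over $P$. The image $G_0\subset V$ of $G$ is a component of $\{z_i=z\}$. By \eqref{eq:good}, at a general point of $G_0$ the variety $V$ is smooth and $z_i$ is a submersion, and the $z_j$ with $j\neq i$ are nonconstant on $G_0$. Hence each of the fields generating $K_i$ gives an extension of $\C(V)$ unramified along $G_0$, and so does $K_i$. It follows that a local parameter at $z$ vanishes to order one on $G$. So $P$ is unramified, as claimed.

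Let $\Omega$ be the maximal algebraic extension of $\C(z_i)$ unramified outside $\Xi$. It is Galois, it contains $\Lambda_i$, and $\Omega\cap F_i=F_{0,i}$. Since $K_i/\Lambda_i$ is a regular extension,
$$[K_iF_i:K_i]=[\Lambda_iF_i:\Lambda_i]\ge[\Omega F_i:\Omega]=e .$$
Now let $\tilde Y_0\subset B_0^\mu$ be the image of $\tilde Y$. Its function field is $K_0:=F_{0,1}\cdots F_{0,\mu}$. Adjoin $F_1,\dots,F_\mu$ to $K_0$ one at a time. Before the $i$-th step we have a subfield of $K_i$, so each step has degree $\ge e$. Thus $\tilde Y\to\tilde Y_0$ has degree $\ge e^\mu$.

The map $B^\mu\to B_0^\mu$ is finite and flat of degree $e^\mu$. Therefore $\tilde Y$ is the whole inverse image of $\tilde Y_0$, and the first statement follows. Finally, $Y\to Y_0$ has degree $e^\mu$ and $\xi$ pulls back to $e\xi$, so $e^k\delta=e^\mu\delta_0$.
\end{proof}

When $Y$ is a surface, we can estimate the genus of the curves of the system.

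\begin{prop}\label{prop:genus}
Assume that $k=2$, and let $g$ be the geometric genus of $\xi_t\cap Y$ for general $t$. Then:
\begin{enumerate}
\item $g\ge\delta b-c'$, with $c'$ bounded;
\item if $\delta=2$ and $e\ge2$, then $g\ge2\sigma-1$.
\end{enumerate}
\end{prop}
\begin{proof}
Set $t_0:=\pi(t)$. Let $C$ and $C_0$ be the normalizations of $\xi_t\cap Y$ and $\xi_{t_0}\cap Y_0$. By Proposition \ref{prop:full}, the map $C\to C_0$ has degree $e^{\mu-1}$: its general fibre consists of all the liftings to $B$ of the $\mu-1$ points other than $t_0$.

\smallskip
(i) Let $w\in B_0$ be a branch point of $\pi$ not lying over $\Xi$. Consider a branch of $\xi_{t_0}\cap Y_0$ at a divisor containing $w$. It lifts to an arc on $\tilde Y_0$ along which some coordinate $w_l$ equals $t_0$. At the centre of this arc another coordinate $w_i$ equals $w$. As $t_0$ is general, the centre is a general point of a component of $\{w_i=w\}$.

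By \eqref{eq:good}, at this point $\tilde Y_0\to V$ is \'etale and $(w_i,w_l)$ are local coordinates. Moreover the $\mu$ coordinates are distinct, and only $w_i$ is a branch point of $\pi$. So $w_i$ is a local coordinate on $C_0$. Hence $\xi_w$ cuts exactly $\delta_0$ distinct points on $C_0$. Near each of them, $C\to C_0$ consists of $e^{\mu-2}$ copies of the covering $\pi$ near $w$.

Let $R$ be the total ramification of $\pi_0$ over $\pp^1\setminus\Xi$. All of it is ramification of $\pi$, and $R\ge2b-2-|\Xi|\deg\pi_0$. The Hurwitz formula gives
$$2g-2\ge-2e^{\mu-1}+\delta_0e^{\mu-2}R=-2e^{\mu-1}+\delta R,$$
which proves (i).

\smallskip
(ii) Here $e=2$, $\mu=3$ and $\delta_0=1$. So the relation $t_0+w+\iota(w)\in Y_0$ defines a nontrivial involution $\iota$ of $B_0$. It varies with $t_0$ by Lemma \ref{lem:standard} (iii), hence $b_0\le1$.

If $b_0=1$, then $\iota$ has the form $w\mapsto\text{const}-w$. The sum $w_1+w_2+w_3\in B_0$ is then a function of $w_1$ alone on $\tilde Y_0$, and likewise of $w_2$ alone, so it is constant. By Lemma \ref{lem:standard} (i) we conclude that $\sigma\le b-b_0$ in both cases.

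Let $\tilde C$ be the normalization of $\{(s,r)\in B\times B\ |\ \pi(r)=\iota\pi(s)\}$. Then $C$ is the quotient of $\tilde C$ by the exchange of $s$ and $r$. The double cover $\pi$ has $2b+2-4b_0$ branch points. If $w$ and $\iota(w)$ are both branch points, then $\iota(w)$ does not depend on the general point $t_0$. Two of the involutions $\iota$ agree in at most $2-2b_0$ points, so there are at most that many such $w$. Hence the double cover $\tilde C\to B$ has at least $4b-4b_0$ branch points, and
$$\deg K_{\tilde C}\ge8b-4-4b_0 .$$
The exchange has at most two fixed points over each of the $2+2b_0$ fixed points of $\iota$. So $4g-4\ge8b-8-8b_0$, that is, $g\ge2(b-b_0)-1\ge2\sigma-1$.
\end{proof}

\section{The structure of Brill-Noether loci}\label{sec:BN}

\begin{thm}\label{thm:main}
For all $n,d\ge1$ there is a constant $c=c(n,d)$ with the following property. Let $X$ be a smooth projective variety of dimension $n$ and let $L$ be a nef and big line bundle with $L^n\le d$. Let $T$ be a system on $X$ such that $L-D_t$ is pseudo-effective.
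\begin{enumerate}
\item If $\dim T\ge2$, then $\sigma(T)\le64d^n$.
\item If $\sigma(T)>c$, then $\dim T=1$ and the image $Y$ of $\gamma\colon X\dashrightarrow B^{(\mu)}$ is of one of the following types:
\begin{itemize}
\item[(a)] $Y=B^{(\mu)}$, with $\mu\le n$;
\item[(b)] $Y=(\pi^{(\mu)})^{-1}(Y_0)$, where $\pi\colon B\to B_0$ is a covering of degree $e\ge2$ of a curve of genus $\le c$, and $Y_0\subset B_0^{(\mu)}$ is a subvariety of dimension $k$ with $2\le k<\mu$ and $e^{\mu-k}\le d$.
\end{itemize}
\end{enumerate}
\end{thm}
\begin{proof}
(i) Let $T'$ be a resolution of $T$, and let $B\subset T'$ be a general complete intersection curve of very ample divisors. It defines a one-dimensional system. This system has the same span as $T$ by the Lefschetz theorem, and it has $\delta\le d$ by Lemma \ref{lem:degree}. Its index is the intersection number of $B$ with the nonzero effective divisor $\{t\in T'\ |\ x\in D_t\}$, for $x$ general. This number can be made arbitrarily large, so Proposition \ref{prop:index} gives $\sigma(T)\le64d^n$.

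(ii) Take $c\ge64d^n$. Then $\dim T=1$ by (i), $\delta\le d$ by Lemma \ref{lem:degree}, and $\mu\le M(n,d)$ by Proposition \ref{prop:index}. If $\mu=k$ we are in case (a). Otherwise Proposition \ref{prop:full} applies, with $b_0$ bounded in terms of $n$ and $d$. Take $c$ larger than this bound. Then $b\ge\sigma>b_0$, so $e\ge2$ and we are in case (b).
\end{proof}

\begin{cor}\label{cor:BN}
Let $X$, $L$ and $c$ be as in Theorem \ref{thm:main}.
\begin{enumerate}
\item Every irreducible component of $W^0(L,X)$ has the form
$$Z+\beta_1(B_1)+\dots+\beta_s(B_s),\qquad 0\le s\le d.$$
Here $Z$ lies in a translate of an abelian subvariety of dimension $\le dc$, each $B_i$ parametrizes a system of type {\rm(a)} or {\rm(b)}, and $\beta_i\colon B_i\to\Pic^0(X)$ is the natural map.
\item Assume that $\Alb(X)$ is simple of dimension $>c$ and that some $W^r(L,X)$ is infinite. Then $\Alb(X)$ is isogenous to a Jacobian, or to the Prym variety of a covering of degree $\le d$ of a curve of genus $\le c$.
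\end{enumerate}
\end{cor}
\begin{proof}
(i) The component is the image of an irreducible component $H$ of the scheme of effective divisors algebraically equivalent to $L$. After a generically finite base change, each prime component of the general member of $H$ is either fixed or moves in a system. A moving component has positive $L$-degree, so there are $h\le d$ of them, counted with multiplicity. Thus $H\subset D_0+T_1+\dots+T_h$, with $D_0$ fixed and the $T_i$ systems. The right hand side is irreducible, so equality holds. Collect in $Z$ the images of the $T_i$ with $\sigma(T_i)\le c$, and apply Theorem \ref{thm:main} to the others.

(ii) For an infinite component of $W^0(L,X)$, one of the $T_i$ has nonzero span, and hence spans $\Pic^0(X)$. So $\Alb(X)$ is isogenous to the abelian subvariety $A\subset JB$ generated by the differences of points of $Y$. In case (a), $A=JB$. In case (b), $A$ contains $t-t'$ whenever $\pi(t)=\pi(t')$, so it contains the Prym variety of $\pi$. The latter is nonzero and $A$ is simple, so they coincide.
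\end{proof}

\section{Applications to curves on surfaces of general type}\label{sec:surfaces}

\subsection{Curves of small genus have bounded degree}
To apply Theorem \ref{thm:main} we need a bound on the self-intersection. The proof of the next lemma is modelled on that of the Pl\"ucker formula, with a twist by a Poincar\'e class.

\begin{lem}\label{lem:plucker}
Let $S$ be a smooth surface of maximal Albanese dimension and irregularity $q$. Let $L$ be nef and big, and let $\epsilon>0$. Assume that $LF\ge\epsilon\operatorname{mult}_xF$ for all curves $F$ through a very general point $x$. Then $K_SL\ge\epsilon(q-2)/2$.
\end{lem}
\begin{proof}
Adding a small ample class and passing to the limit, we may assume that $L$ is an ample $\Q$-divisor. Let $e_i,f_i$ ($1\le i\le q$) be a symplectic basis of $H^1(S,\Q)$ for the form $\int_S u\cup v\cup L$. The class $P:=\sum(e_i\otimes f_i-f_i\otimes e_i)$ on $S\times S$ is rational of type $(1,1)$, so it is the class of a $\Q$-divisor.

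Let $H\in|\ell L|$ be a very general smooth curve, with $\ell L$ very ample, and let $\Delta\subset H\times S$ be the graph of the inclusion. Write $L$ also for its pull back to $H\times S$. On this threefold
$$P\Delta=2q\ell,\qquad P^2L=-2q\ell,\qquad P^3=PL^2=L^3=0 .$$
Let $\lambda$ be the self-intersection of $L$ on $S$. For $m$ large and divisible, let $\mathcal M$ be a line bundle of class $m(L-\frac\lambda2P)$, taken among the powers of a fixed one. It is ample on the fibres over $H$, and it has degree $m\ell\lambda(1-q)$ on $\Delta$. By Riemann--Roch, $\mathcal V:={\pr_1}_*\mathcal M$ has rank $m^2\lambda/2+O(m)$ and degree $-m^3\lambda^2q\ell/4+O(m^2)$. So its slope is $-m\ell\lambda q/2+O(1)$.

Filter $\mathcal V$ by the order of vanishing along $\Delta$. By assumption, only orders $j\le m\lambda/\epsilon$ occur. The $j$-th graded piece is a subsheaf of $S^j\Omega^1_S|_H\otimes\mathcal M|_\Delta$. The bundle $\Omega^1_S|_H$ is generically generated by global sections, so all its subsheaves have slope at most its degree $\ell K_SL$. Hence the subsheaves of its $j$-th symmetric power have slope $\le j\ell K_SL$. Comparing slopes, dividing by $m\ell\lambda$ and letting $m\to\infty$, we get $-q/2\le K_SL/\epsilon+1-q$.
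\end{proof}

\begin{prop}\label{prop:241}
Let $S$ be a surface of general type with irregularity $q\ge4$, and let $C$ be a general member of a system on $S$. If $C$ has geometric genus $g\le2q-2$, then $C^2\le241$.
\end{prop}
\begin{proof}
Assume that $C^2\ge242$. Since $C$ moves in a covering family, we have
\begin{equation}\label{eq:KC}
K_SC\le2g-2\le4q-6 .
\end{equation}
For any fibration $f\colon S\to E$ onto a curve, Arakelov's theorem \cite{Ar} on the relatively minimal model gives $K_S=f^*K_E+N+R$. Here $N$ is nef, $R$ is effective, and $NF=2g_F-2$ for a fibre $F$ of genus $g_F$. In particular $C$ is not a section of $f$, since otherwise $C^2=-(N+R)C\le0$. So $CF\ge2$. As $g\le2q-2$, the Hurwitz formula shows that $E$ cannot have genus $q$. Thus $S$ has maximal Albanese dimension.

By \eqref{eq:KC}, the conclusion of Lemma \ref{lem:plucker} fails for $L=C$ and $\epsilon=11$. Hence there is a family of integral curves $F$, with marked points of multiplicity $m$ that sweep out $S$, such that $CF<11m$. By \cite{EL}, the curves of such a family satisfy $F^2\ge m(m-1)$. The Hodge index theorem gives $242F^2<121m^2$, which forces $m=1$ and $F^2=0$. So $F$ is the general fibre of a fibration $f\colon S\to E$, with $2\le CF\le10$.

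The class $C-12F$ has positive square and positive degree on $F$, so it is big. Therefore $NC\ge24(g_F-1)$. If $h$ is the genus of $E$, then
$$K_SC\ge(2h-2)\,CF+24(g_F-1),\qquad g_F\ge\max\{2,\,q-h\}.$$
For $h\ge1$ the right hand side is at least $4h+4g_F\ge4q$. For $h=0$ it is at least $24q-44\ge4q$. Both contradict \eqref{eq:KC}.
\end{proof}

\subsection{Xiao's inequality for algebraic systems}

\begin{thm}\label{thm:xiao}
There is an absolute constant $q_0$ with the following property. Let $S$ be a surface of general type, and let $T$ be a system on $S$ with $\sigma:=\sigma(T)\ge q_0$ whose general member $C$ satisfies $C^2>0$. Then one of the following holds:
\begin{enumerate}
\item the geometric genus of $C$ is at least $2\sigma-1$;
\item $S$ is birational to $B^{(2)}$, where $B$ is a curve of genus $\sigma$, and $T$ is the system of the curves $\xi_t$. In this case $p_a(C)=q(S)$.
\end{enumerate}
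\end{thm}
\begin{proof}
Let $g$ be the geometric genus of $C$, and assume that $g\le2\sigma-2$. Since $\sigma\le q(S)$, Proposition \ref{prop:241} gives $C^2\le241$. For $q_0>c(2,241)$, Theorem \ref{thm:main} (ii) applies with $L=C$.

If $Y$ were a curve, then $T$ would be an irrational pencil and $C^2$ would be $0$. So $\gamma\colon S\dashrightarrow Y$ is generically finite, say of degree $m$. The map $C\dashrightarrow\xi_t\cap Y$ also has degree $m$. Hence $g-1\ge m(g'-1)$, where $g'$ is the geometric genus of $\xi_t\cap Y$.

In case (b) we have $\delta\ge e\ge2$. If $\delta=2$, then $g'\ge2\sigma-1$ by Proposition \ref{prop:genus} (ii). If $\delta\ge3$, then $g'\ge3\sigma-c'$ by Proposition \ref{prop:genus} (i). Here $c'$ is an absolute constant, because $\delta$ and $\mu$ are bounded. So for $q_0\ge c'$ case (b) contradicts our assumption.

In case (a) we have $Y=B^{(2)}$ and $g'=b=\sigma$, so $m=1$. The surface $B^{(2)}$ is minimal, hence $\gamma$ is a birational morphism. Thus $C$ is the strict transform of the smooth curve $\xi_t$, and $p_a(C)=b=q(S)$.
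\end{proof}

\begin{cor}\label{cor:rigid}
Let $S$ be a surface of general type whose Albanese variety is simple of dimension $q\ge q_0$. Let $C\subset S$ be an integral curve with $C^2>0$ and $q<p_a(C)<2q-1$. Then $C$ is an isolated point of the Hilbert scheme of $S$.
\end{cor}
\begin{proof}
Otherwise $C$ belongs to a system $T$, and $\sigma(T)$ is $0$ or $q$. In the first case $C$ moves in a linear pencil, so $p_a(C)\ge2q-1$ by \cite{Xi} (see also \cite[Cor.~4.7]{MPP}). The second case is excluded by Theorem \ref{thm:xiao}.
\end{proof}

\section{Examples and open questions}\label{sec:examples}

\begin{ex}[Special subvarieties]
Let $Y_0\subset B_0^{(\mu)}$ be a very ample linear series of dimension $k$, with $2\le k<\mu$, and let $\pi\colon B\to B_0$ be a ramified double cover. A general divisor of $Y_0$ through a branch point is reduced and contains no other branch point. So the local monodromy there changes the lifting of just one point. It follows that $Y:=(\pi^{(\mu)})^{-1}(Y_0)$ and the general divisor $\xi_t\cap Y$ are irreducible. We obtain a system of type (b) with $\delta=2^{\mu-k}$ and $\sigma=b-b_0$. Thus the inequality $e^{\mu-k}\le d$ of Theorem \ref{thm:main} is an equality for systems of arbitrarily large span.
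\end{ex}

\begin{ex}[Double covers of symmetric squares]
The \'etale double covers of $B^{(2)}$ described in \cite[Ex.~8.2]{MPP} carry a system of type (a) with $\sigma=q$, $C^2=2$ and genus $2q-1$. Their Albanese variety is simple when $JB$ is. So Theorem \ref{thm:xiao} and Corollary \ref{cor:rigid} are sharp for every $q\ge q_0$.
\end{ex}

\begin{ex}[The Fano surface]
The incidence curves on the Fano surface of a cubic threefold form a system with $\dim T=2$ and $C^2=\sigma=5$ (cf.\ \cite[Ex.~8.3]{MPP}). By Theorem \ref{thm:main} (i), this example cannot belong to an infinite series of two-dimensional systems with bounded degree and unbounded span.
\end{ex}

\begin{qst}
The bound in Theorem \ref{thm:main} (i) is polynomial in $d$. Our constant $c(n,d)$ is at least exponential, because of Lemma \ref{lem:primitive}, and so $q_0$ is very large. Can $c(n,d)$ be taken polynomial in $d$?
\end{qst}

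\begin{qst}
Is there a surface of general type with simple Albanese variety of large dimension $q$ that contains an integral curve with $C^2>0$ and $q<p_a(C)<2q-1$? By Corollary \ref{cor:rigid}, such a curve would have to be rigid.
\end{qst}

\end{document}
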